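# Realizing the states, the stability and the dynamics of a PT-symmetric BEC in one closed hermitian system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate with balanced gain and loss is described by a non-hermitian PT-symmetric Gross-Pitaevskii equation. Earlier embeddings of this nonlinear equation into hermitian systems need time-dependent control or change its spectrum. We construct a closed, time-independent system with two-body interactions and a conserved particle number which avoids both drawbacks. It consists of two condensates and $m$ reservoir modes. Two reservoir modes suffice to reproduce exactly all stationary states, their bifurcations, and the nonzero stability eigenvalues of the PT-symmetric states. This holds for matrix models and for spatially extended wells. With $n$ particles in the reservoir, every time-dependent solution is reproduced on a given time interval with an error $O(n^{2-2m})$. Periodic oscillations of the two-mode model persist for all times. We also prove that an error is unavoidable: no closed system with finitely many modes and polynomial interactions reproduces any non-stationary solution of the nonlinear two-mode model exactly. For a fixed number of modes and interaction order, and polynomially bounded couplings, the error cannot fall faster than a power of the particle number.

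## 1. Introduction

Complex potentials describe the exchange of particles with an environment without describing the environment itself. If gain and loss are arranged so that the Hamiltonian commutes with the product of parity and time reversal, stationary states with real eigenvalues can exist [1]. A Bose-Einstein condensate (BEC) in a double well was proposed as a quantum system of this kind [2]. Its Gross-Pitaevskii equation is

$$
i\dot\phi=\left(H_0-g|\phi|^2\right)\phi+i\gamma W\phi ,\tag{1}
$$

where $H_0$ is real and even under parity, $W$ is real and odd, and $\gamma\ne0$. We call (1) the *open system*. Its eigenstates obey

$$
\left(H_0-g|\phi_0|^2+i\gamma W\right)\phi_0=\mu\phi_0 .\tag{2}
$$

For real $\mu$ they are stationary. For complex $\mu$ they describe the onset of growth or decay.

The simplest case is the two-mode model, or dimer,

$$
H_0=\begin{pmatrix}0&v\\ v&0\end{pmatrix},\qquad W=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.\tag{3}
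$$

Its normalized PT-symmetric and PT-broken eigenstates have the chemical potentials [3]

$$
\mu_s=-\frac g2\pm\sqrt{v^2-\gamma^2},\qquad 
\mu_a=-g\pm i\gamma\sqrt{1-\frac{4v^2}{g^2+4\gamma^2}} .\tag{4}
$$

The symmetric states merge in a tangent bifurcation at the exceptional point $|\gamma|=|v|$. The broken states branch off in a pitchfork bifurcation at $g^2+4\gamma^2=4v^2$. Spatially extended wells behave similarly [4]. The dimer is integrable and has periodic as well as unbounded trajectories [5–7].

Several proposals replace the complex potential by an explicit environment. Kreibich *et al* add reservoir wells whose parameters are varied in time according to the desired trajectory [8,9]. Single *et al* couple the condensate to unbound waves [10]. Kogel *et al* use a static lattice and obtain quasi-stationary states for a finite time, with the square root in $\mu_s$ doubled [11].

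The starting point of the present work is the closed and static system of Gutöhrlein *et al* [12], in which two double wells supply each other's gain and loss. Its subsystems have PT-symmetric stationary states. In the matrix model, however, their chemical potentials are $-g/2\pm\sqrt{v^2+\gamma^2}$. The tangent bifurcation is therefore absent, and the subsystems do not evolve according to (1).

More is known for linear equations. In the unbroken phase they have exact hermitian dilations [13], and decay can be emulated for a finite time by finitely many levels [14]. Wang and Clerk [15] realize linear non-hermitian dynamics with twice as many bosonic modes and an external parametric drive. Wave mixing has also been used to obtain PT-symmetric behaviour without material gain [16,17].

In this paper we keep the two conjugate subsystems of [12] but change their coupling. We give the second subsystem the opposite energy and couple the two by pair creation. This doubling is an established idea [15,18–20]. The new steps are the following.

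- The drive is replaced by a finite dynamical reservoir. The nonlinear system is then closed, conserves the particle number, and still reduces exactly to a PT-symmetric equation.
- The depletion of the reservoir is cancelled to any order using only two-body interactions. The lowest cancellation already makes the stability spectrum exact.
- For the nonlinear dimer we determine which solutions any finite closed polynomial system can reproduce exactly. They are precisely the stationary ones.

Section 2 introduces the closed system. Section 3 compares it with the open system and establishes the limits of such realizations. Section 4 summarizes the results, and the longer proofs are given in the appendices.

## 2. Coupling of two subsystems and a reservoir in one hermitian system

The system consists of two condensates $\psi_A,\psi_B$ and reservoir amplitudes $z\in\mathbb C^m$. We write $\langle u\rangle=\int Wu\,dx$, or $\langle u\rangle=\sum_jW_ju_j$ in a matrix model. Let $Q=S+K$ be a real $m\times m$ matrix with symmetric part $S$ and antisymmetric part $K$, and put

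$$
\Lambda=z^TSz,\qquad \Gamma=-i\,z^\dagger Kz\in\mathbb R .
$$

With $E_0[\psi]=\int(\psi^*H_0\psi-\frac g2|\psi|^4)\,dx$ and a constant $n>0$, the energy is

$$
E=E_0[\psi_A]-E_0[\psi_B]+\frac\gamma n\Big[i\Lambda\langle\psi_A^*\psi_B^*\rangle-i\Lambda^*\langle\psi_A\psi_B\rangle+\Gamma\langle|\psi_A|^2+|\psi_B|^2\rangle\Big].\tag{5}
$$

The terms with $\Lambda$ turn two reservoir atoms into one atom in each subsystem and back, as spin-changing collisions do. The term with $\Gamma$ is a density-dependent tunnelling between the reservoir modes.

The energy is real and time-independent, and it contains only one-body and two-body terms. Its phase symmetries imply that

$$
N=\|\psi_A\|^2+\|\psi_B\|^2+|z|^2\quad\text{and}\quad \|\psi_A\|^2-\|\psi_B\|^2
$$

are conserved. With $H_j=H_0-g|\psi_j|^2$, Hamilton's equations read

$$
\begin{aligned}
i\dot\psi_A&=H_A\psi_A+\tfrac\gamma nW\left(\Gamma\psi_A+i\Lambda\psi_B^*\right),\\
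i\dot\psi_B&=-H_B\psi_B+\tfrac\gamma nW\left(\Gamma\psi_B+i\Lambda\psi_A^*\right),\\
\dot z&=-\tfrac\gamma n\left[2\langle\psi_A\psi_B\rangle Sz^*+\langle|\psi_A|^2+|\psi_B|^2\rangle Kz\right].
\end{aligned}\tag{6}
$$

### 2.1. Six-dimensional matrix model

For the dimer (3) we take $m=2$ and

$$
Q=\begin{pmatrix}1&3\\-1&-1\end{pmatrix},\qquad 
\Lambda=z_1^2+2z_1z_2-z_2^2,\qquad \Gamma=4\,\mathrm{Im}(z_1^*z_2).\tag{7}
$$

For $\Psi=(\psi_A,\psi_B,z)\in\mathbb C^6$, equation (6) becomes $i\dot\Psi=M\Psi$ with the hermitian matrix

$$
M=\begin{pmatrix}
H_A+\frac\gamma n\Gamma W&0&C_B\\
0&-H_B+\frac\gamma n\Gamma W&C_A\\
C_B^\dagger&C_A^\dagger&-i\frac\gamma n\langle|\psi_A|^2+|\psi_B|^2\rangle K
\end{pmatrix},\qquad C_j=i\frac\gamma n\,(W\psi_j^*)(Sz)^T .
$$

The sign of the tunnelling element in B can be reversed by $\psi_{B,2}\to-\psi_{B,2}$. Subsystem B is thus an ordinary double well with the opposite scattering length.

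### 2.2. Models with more wells or with a spatial resolution

Theorems 1, 3 and 4(a) below hold in both of the following settings.

1. On a finite lattice, $H_0$ is a real symmetric matrix and $W$ is a real diagonal matrix.
2. On the line, $H_0=-\partial_x^2+V$ with a continuous $V\ge0$ that tends to infinity as $|x|\to\infty$. The function $W$ is real, and $W$ and $W'$ are bounded.

The second setting includes the smooth wells $V=x^2/4+V_0e^{-\sigma x^2}$, $W=xe^{-\lambda x^2}$ of [4,12]. There subsystem B has a negative effective mass and an inverted trap.

On the line we use the energy norm $\|\psi\|_E^2=\|\psi'\|^2+\int(1+V)|\psi|^2dx$, and on a lattice the Euclidean norm. This norm is preserved by $e^{-itH_0}$ and bounds $\sup|\psi|$. All other terms in (1) and (6) are therefore Lipschitz on bounded sets. By the contraction principle, solutions exist, are unique, and continue as long as the norm stays bounded.

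### 2.3. Effective gain and loss in the subsystems

Fix a real unit vector $\xi\in\mathbb R^m$ with $\xi^TQ\xi=1$, and define

$$
\chi(s)=e^{-sQ}\xi,\qquad f(s)=\chi^TS\chi=-\frac12\frac{d}{ds}|\chi(s)|^2 .\tag{8}
$$

Then $f(0)=1$. For any wave function $\phi_0$ we prepare the closed system in the state

$$
\psi_A(0)=\phi_0,\qquad\psi_B(0)=\phi_0^*,\qquad z(0)=\sqrt n\,\xi .\tag{9}
$$

The reservoir initially holds $n$ particles. Neither its initial state nor the energy (5) depends on $\phi_0$.

**Theorem 1.** *The solution of (6) and (9) has $\psi_B=\psi_A^*$ and $z=\sqrt n\,\chi(s)$, where $s(0)=0$ and*

$$
i\dot\psi_A=\left(H_0-g|\psi_A|^2\right)\psi_A+i\gamma f(s)W\psi_A,\qquad \dot s=\frac{2\gamma}n\langle|\psi_A|^2\rangle .\tag{10}
$$

*Moreover,*

$$
\|\psi_A(t)\|^2-\|\phi_0\|^2=n\int_0^{s(t)}f(s')\,ds' .\tag{11}
$$

*Proof.* Solve (10) and define $\psi_B$ and $z$ as stated. Since $z$ is real, $\Gamma=0$ and $\Lambda=nf(s)$. The first line of (6) is then the first equation of (10), and the second line is its negative complex conjugate. The third line becomes

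$$
\dot z=-\frac{2\gamma}{n}\langle|\psi_A|^2\rangle(S+K)z=-\dot s\,Qz,
$$

which holds by (8). Uniqueness gives the first claim. Finally, $\frac d{dt}\|\psi_A\|^2=2\gamma f\langle|\psi_A|^2\rangle=nf\dot s$, which gives (11). ∎

Thus subsystem A feels an exactly antisymmetric imaginary potential at every instant, and its real potential is unchanged. The finite size of the reservoir enters only through the factor $f(s)$.

A single reservoir mode gives $f=e^{-2s}$, which varies to first order in $s$. For (7) we choose $\xi=(1,0)^T$. Since $Q^2=-2\mathbb 1$ and $Q\xi=(1,-1)^T$, we obtain

$$
|\chi|^2=1-\frac{\sin(2\sqrt2\,s)}{\sqrt2},\qquad f(s)=\cos(2\sqrt2\,s).\tag{12}
$$

The first order has cancelled. Each further mode removes two more orders.

**Proposition 2.** *For every $m\ge2$ there are $Q$ and $\xi$ with $\|Q\|\le9m^{3/2}$ such that*

$$
f(s)=1-c_m\sin^{2m-2}(4s),\qquad c_m=4^{m-1}\Big/\binom{2m-2}{m-1}.\tag{13}
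$$

The construction is given in Appendix A.

## 3. PT-symmetric properties and bifurcation structure of the systems

We first compare the eigenstates of the closed and the open system, and then their time evolution. Finally we show that the remaining difference cannot be removed.

### 3.1. Bifurcation structure and stability

By stability eigenvalues we mean the exponents $\Omega$ of perturbations proportional to $e^{\Omega t}$ in the equations linearized in the co-rotating frame. For the closed system we admit all perturbations of $\psi_A$, $\psi_B$ and $z$, including those which violate (9).

**Theorem 3.** *Let $n>0$ be arbitrary.*

*(a) For $\mu\in\mathbb C$, the state (9) satisfies $i\dot\psi_A(0)=\mu\psi_A(0)$ if and only if $\phi_0$ solves (2). If in addition $\mu$ is real, the solution for all times is*

$$
\psi_A=e^{-i\mu t}\phi_0,\qquad\psi_B=e^{i\mu t}\phi_0^*,\qquad z=\sqrt n\,\xi .\tag{14}
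$$

*(b) Suppose that $f'(0)=0$, as in (12) and (13), and that $\phi_0$ is a PT-symmetric solution of (2) with real $\mu$. Then the nonzero stability eigenvalues of (14) in the closed system are exactly those of $\phi_0$ in the open system.*

*Proof of (a).* The first statement is (10) at $t=0$, since $f(0)=1$. For real $\mu$, multiply (2) by $\phi_0^*$, integrate, and take the imaginary part. This gives $\langle|\phi_0|^2\rangle=0$. Hence $s\equiv0$ and $\psi_A=e^{-i\mu t}\phi_0$ solve (10). ∎

Part (b) is proved in Appendix B. All densities and currents in (14) are constant. The subsystems can have different chemical potentials because the difference of their particle numbers is conserved.

One closed system therefore contains all stationary states of (1), of every norm, at once. As $\gamma$ is varied, the six-mode model has exactly the eigenvalues (4), including the tangent bifurcation that is absent in [12]. The same holds for the whole bifurcation diagram of the extended wells, without a few-mode approximation or fitted parameters.

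For the dimer the stability eigenvalues are explicit. Define the Bloch vector $b=(X,Y,Z,R)$ by

$$
\eta=X+iY=2\phi_1^*\phi_2,\qquad Z=|\phi_2|^2-|\phi_1|^2,\qquad R=|\phi_1|^2+|\phi_2|^2 .
$$

It lies on the cone $R=(|\eta|^2+Z^2)^{1/2}$. Equation (1) gives

$$
\dot\eta=iZ(g\eta+2v),\qquad\dot Z=2\gamma R-2vY,\qquad\dot R=2\gamma Z .\tag{15}
$$

Subsystem A obeys the same equations with $\gamma$ replaced by $\gamma f(s)$.

The stationary states have $Z=0$, $vY=\gamma R$ and $vX=\pm R\sqrt{v^2-\gamma^2}$. From $\ddot Z=[4\gamma^2-2v(gX+2v)]Z$ we obtain

$$
\Omega^2=-4(v^2-\gamma^2)\mp2gR\sqrt{v^2-\gamma^2}.
$$

By Theorem 3(b) these are also the nonzero stability eigenvalues of the six-mode model. For $R=1$ one branch loses its stability exactly at the pitchfork bifurcation of (4). With a single reservoir mode, $f=e^{-2s}$ would add $-8\gamma^2R/n$ to $\Omega^2$. This is why a second mode is needed in our construction.

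### 3.2. Comparison of the dynamics of the closed and the open system

**Theorem 4.** *Use the reservoir of Proposition 2. Let $\phi$ solve (1) on $[0,T]$, and take $\phi_0=\phi(0)$ in (9). Put*

$$
\delta=1+\max_{0\le t\le T}\left|\,\|\phi(t)\|^2-\|\phi_0\|^2\right|,\qquad \varepsilon=\left(\frac{16\,\delta}{n}\right)^{2m-2}.
$$

*There are constants $C$ and $\varepsilon_0\in(0,1)$, independent of $m$ and $n$, such that the following holds for $\varepsilon\le\varepsilon_0$.*

*(a) $\displaystyle\max_{0\le t\le T}\|\psi_A(t)-\phi(t)\|_E\le C\varepsilon$.*

*(b) For the dimer, suppose that the Bloch vector $b$ of $\phi$ is non-constant with minimal period $T_0$, and take $T=3T_0$. Then the Bloch vector $b_A$ of subsystem A is exactly periodic. It has a period $T_1$ with $|T_1-T_0|\le C\varepsilon$, and*

$$
\sup_{t\in\mathbb R}\left|b_A(tT_1/T_0)-b(t)\right|\le C\varepsilon .
$$

The proof is given in Appendix C. Part (a) includes growing solutions in the PT-broken regime. Part (b) shows that a finite reservoir can sustain the nonlinear oscillations indefinitely.

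For fixed $m$ the error is $O(n^{2-2m})$. Alternatively one can fix $n=32\delta$, so that $\varepsilon=4^{1-m}$. Then the number of modes grows only logarithmically with the inverse error, at a fixed particle number, and the couplings grow at most like $m^{3/2}$.

### 3.3. Limits of a realization in closed systems

We now admit any *finite closed polynomial system*. By this we mean an equation $\dot y=F(y)$ on $\mathbb C^\ell=\mathbb R^{2\ell}$ whose right-hand side is a real polynomial map and which conserves $|y|^2$. This covers every time-independent, number-conserving mean-field Hamiltonian with finitely many modes and interactions of finite order. It covers in particular the matrix models of [12] and of section 2.

Let $\Pi(y)$ be the Bloch vector of the first two modes. We ask only that these observables be reproduced, so the global phase is left free.

**Theorem 5.** *Let $gv\gamma\ne0$.*

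*(a) If $y(t)$ solves a finite closed polynomial system and $\Pi(y(t))$ solves (15) on some open time interval, then $\Pi(y(t))$ is constant.*

*(b) Fix $\ell$, a degree $d$, and a non-constant solution $b$ of (15) on $[0,T]$, where $T>0$. There are $c,k>0$ such that, for all $n\ge1$,*

$$
\max_{0\le t\le T}|\Pi(y(t))-b(t)|\ge c\,n^{-k}.
$$

*This holds for every finite closed polynomial system with $\ell$ modes, degree at most $d$ and coefficients of modulus at most $n$, and for every solution with $|y|^2\le n$.*

The proof is given in Appendix D. Theorems 3(a) and 5(a) together give a complete classification: **a solution of the nonlinear dimer can be realized exactly in a finite closed polynomial system if and only if it is stationary.** The obstruction applies also to bounded orbits and to arbitrarily short times, so it is not caused by a reservoir running empty.

Theorems 4 and 5(b) identify the kind of convergence that is possible. At a fixed number of modes, the error decreases at best like a power of the particle number. Arbitrarily high powers are reached by adding modes.

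Both the nonlinearity and the polynomial form are essential in Theorem 5. For $g=0$ and $|\gamma|<|v|$ an exact four-mode dilation exists [13].

To see the role of the polynomial form, take $m=1$, $S=1$, $K=0$. Replace the factor $1/n$ in (5) by a smooth real function $h(|z|^2)$ with $h(u)=1/u$ for $u\ge1$. The square bracket in (5) vanishes when $\psi_B=\psi_A^*$ and $z$ is real, so $h'$ does not enter the equations there. The substitution of Theorem 1 then gives the gain and loss parameter $\gamma z^2h(z^2)=\gamma$, as long as

$$
z^2=n-2\left(\|\psi_A\|^2-\|\phi_0\|^2\right)\ge1 .
$$

For sufficiently large $n$, this smooth closed system reproduces any given bounded solution of (1) exactly and for all times.

## 4. Summary and Outlook

Two conjugate condensates and two reservoir modes form a closed hermitian system with two-body interactions. Its subsystem has exactly the eigenstates and bifurcations of the PT-symmetric Gross-Pitaevskii equation. The PT-symmetric states also have the same nonzero stability eigenvalues as in the open system. Further reservoir modes reproduce the time evolution with an exponentially small error. For the nonlinear dimer, no finite closed polynomial system reproduces more than the stationary states exactly.

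All results concern the mean-field equations. They require the inverted subsystem B and the engineered couplings in (5), and we have not designed an experimental implementation. Theorem 3(b) is a statement about eigenvalues and does not assert nonlinear stability. The exponent $k$ in Theorem 5(b) is not matched to the exponent $2m-2$ in Theorem 4. Determining the optimal exponent and extending Theorem 5 beyond the dimer remain open problems.

## Appendix A. Construction of the reservoir

Put $k=m-1$. The real homogeneous polynomials of degree $k$ in $\cos4s$ and $\sin4s$ form a space of dimension $m$. As a basis we take

$$
\sqrt{2/m}\,\cos4js,\qquad\sqrt{2/m}\,\sin4js\qquad(j=k,k-2,\dots;\ j>0),
$$

together with the constant $1/\sqrt m$ if $k$ is even. The vector $e(s)$ of these functions satisfies $|e|^2=1$, and the mean of $ee^T$ over a period is $\mathbb 1/m$. It also satisfies $e'=-\Xi e$ with an antisymmetric matrix $\Xi$ of norm $4k$.

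Let $f$ be given by (13) and set $P(s)=1-2\int_0^sf$. The mean of $\sin^{2k}$ is $1/c_m$, so $f$ has mean zero. Hence $P$ is a trigonometric polynomial of degree $k$ in $8s$, or equivalently a homogeneous polynomial of degree $2k$ in $\cos4s$ and $\sin4s$. The function $P-1$ is odd and has period $\pi/4$, so $P$ has mean one.

On $[0,\pi/8]$ the function $f$ decreases from 1 and has integral zero. Therefore $0\le\int_0^sf\le\pi/8$ on this interval. It follows that $P\ge p_0:=1-\pi/4>0$ everywhere.

A non-negative real binary form is the squared modulus of a complex form of half the degree. Indeed, its real linear factors have even multiplicity and its other linear factors occur in conjugate pairs. Applied to $P-p_0$, this gives $P-p_0=e^TG_0e$ with a real symmetric $G_0\ge0$. Thus

$$
P=e^TGe,\qquad G=G_0+p_0\mathbb 1>0 .
$$

Taking the mean gives $\mathrm{tr}\,G=m$. Now define

$$
Q=G^{1/2}\,\Xi\,G^{-1/2},\qquad\xi=G^{1/2}e(0).
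$$

Then $\chi(s)=G^{1/2}e(s)$ and $|\chi|^2=P$. Hence (8) yields (13), and $|\xi|^2=\xi^TQ\xi=1$. Finally,

$$
\|Q\|\le4k\sqrt{m/p_0}\le9m^{3/2}.\qquad∎
$$

## Appendix B. Stability eigenvalues

Define the real-linear operators

$$
Lu=\left(H_0-\mu-2g|\phi_0|^2\right)u-g\phi_0^2u^*,\qquad G_\pm=-iL\pm\gamma W .
$$

The linearization of the open system is $\dot u=G_+u$. Eigenvalues always refer to the complexification of such a real-linear equation.

In the closed system we write

$$
\psi_A=e^{-i\mu t}(\phi_0+\alpha),\qquad\psi_B=e^{i\mu t}(\phi_0^*+\beta),\qquad z=\sqrt n\,\xi+p+iq,
$$

with $p,q\in\mathbb R^m$, and set $u_\pm=(\alpha\pm\beta^*)/2$. To first order,

$$
\begin{aligned}
&\Lambda=n+2\sqrt n\,S\xi\cdot(p+iq),\qquad \Gamma=-2\sqrt n\,K\xi\cdot q,\\
&\langle\psi_A\psi_B\rangle=2\,\mathrm{Re}\langle\phi_0^*u_+\rangle+2i\,\mathrm{Im}\langle\phi_0^*u_-\rangle,\qquad
\langle|\psi_A|^2+|\psi_B|^2\rangle=4\,\mathrm{Re}\langle\phi_0^*u_+\rangle .
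\end{aligned}
$$

Here we used $\langle|\phi_0|^2\rangle=0$. With $\kappa=2\gamma/\sqrt n$, the linearization of (6) is

$$
\begin{aligned}
\dot u_+&=G_+u_++\kappa\,(S\xi\cdot p)\,W\phi_0, &\qquad \dot p&=-2\kappa\,\mathrm{Re}\langle\phi_0^*u_+\rangle\,Q\xi,\\
\dot u_-&=G_-u_-+i\kappa\,(Q\xi\cdot q)\,W\phi_0, &\qquad \dot q&=-2\kappa\,\mathrm{Im}\langle\phi_0^*u_-\rangle\,S\xi .
\end{aligned}\tag{B.1}
$$

By (8), $f'(0)=-2\,S\xi\cdot Q\xi$. The hypothesis $f'(0)=0$ therefore makes $S\xi\cdot p$ and $Q\xi\cdot q$ constants of motion of (B.1).

Both constants vanish on an eigenvector with $\Omega\ne0$, so that $G_\pm u_\pm=\Omega u_\pm$. The components $u_\pm$ cannot both vanish, because then $\Omega p=\Omega q=0$. Conversely, an eigenvector of $G_+$ or $G_-$ with $\Omega\neq0$ extends to one of (B.1): solve the equation for $p$ or $q$ by dividing by $\Omega$, and set the other pair to zero. The nonzero eigenvalues of (B.1) are thus those of $G_+$ together with those of $G_-$.

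It remains to show that $G_+$ and $G_-$ have the same spectrum. Both spectra consist of eigenvalues. On the line this holds because $G_\pm$ are bounded perturbations of the skew-adjoint operator $-iH_0$, which has compact resolvent.

The operator $L$ is symmetric for the real scalar product $\mathrm{Re}\int u_1^*u_2\,dx$. Denoting multiplication by $i$ by $I$, we therefore have $G_+^T=LI+\gamma W$ and

$$
G_-=I\,(-G_+^T)\,I^{-1}.
$$

Thus $\mathrm{spec}\,G_-=-\mathrm{spec}\,G_+$.

Now choose the phase of $\phi_0$ so that $\mathcal{PT}\phi_0=\phi_0$. Then $\mathcal{PT}$ commutes with $L$ and anticommutes with $I$ and $W$. It therefore anticommutes with $G_+$, and $\mathrm{spec}\,G_+=-\mathrm{spec}\,G_+$. ∎

## Appendix C. Error of the time evolution

*Part (a).* Since $c_m\le4^{m-1}/2$, equation (13) gives

$$
0\le1-f(s)\le\tfrac12(8s)^{2m-2}\le\tfrac12\qquad\text{for }|s|\le\tfrac18 .\tag{C.1}
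$$

Choose $r>0$ so small that, for all $t\in[0,T]$, the bound $\|\psi-\phi(t)\|_E\le r$ implies $|\,\|\psi\|^2-\|\phi(t)\|^2|\le1$. Put $D(t)=\|\psi_A(t)-\phi(t)\|_E$, and consider the initial time interval on which $D\le r$.

On this interval the left-hand side of (11) has modulus at most $\delta$, and $\delta<n/16$ because $\varepsilon<1$. As long as $|s|\le1/8$, the right-hand side has modulus at least $n|s|/2$. By continuity, $|s|$ cannot reach $1/8$, and $8|s|\le16\delta/n$. Thus (C.1) yields

$$
|1-f(s(t))|\le\varepsilon/2 .\tag{C.2}
$$

Subtract the Duhamel formulae of (1) and (10). This gives

$$
D(t)\le C_1\int_0^tD(t')\,dt'+C_2\,\varepsilon\,t .
$$

The constants depend only on $g,\gamma,W,r$ and $\max_t\|\phi(t)\|_E$. Gronwall's inequality gives $D\le C_2Te^{C_1T}\varepsilon$. For small $\varepsilon_0$ this is less than $r$, so the estimate extends to all of $[0,T]$.

*Part (b).* For subsystem A put $\tau(t)=\int_0^tZ\,dt'$, so that $s=2\gamma\tau/n$. Then $\eta$ and $R$ are functions of $\tau$, determined by their initial values and by

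$$
\frac{d\eta}{d\tau}=i(g\eta+2v),\qquad\frac{dR}{d\tau}=2\gamma f(2\gamma\tau/n).
$$

Consequently

$$
\ddot\tau=2\gamma f(2\gamma\tau/n)\,R(\tau)-2v\,\mathrm{Im}\,\eta(\tau)
$$

is an autonomous Newton equation. The same holds for the open system with $f=1$.

A solution of such an equation is even about each zero of $\dot\tau=Z$. Two zeros $t_1<t_2$ therefore make it periodic with period $2(t_2-t_1)$.

For the periodic open solution, $\dot R=2\gamma Z$ forces $Z$ to have zeros. They are simple, since $Z=\dot Z=0$ would make $\tau$ constant. Choose consecutive zeros $t_1<t_2$ in $(0,3T_0)$. Since $R$ is strictly monotonic between them, $T_0=2(t_2-t_1)$.

By part (a) and (C.2), the functions $Z$ and $\dot Z$ of the two systems differ by $O(\varepsilon)$ on $[0,3T_0]$. The two simple zeros therefore persist and move by $O(\varepsilon)$. Hence $b_A$ is periodic with a period $T_1=T_0+O(\varepsilon)$.

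Part (a) and the boundedness of $\dot b$ now give $|b_A(tT_1/T_0)-b(t)|=O(\varepsilon)$ on $[0,T_0]$. Both functions in this difference have period $T_0$, so the bound holds for all $t$. ∎

## Appendix D. Obstruction to an exact realization

A semialgebraic set is a finite union of sets defined by polynomial equations and inequalities. We use the following standard facts [21, chapter 2].

- Polynomial images and relative boundaries of semialgebraic sets are semialgebraic, and polynomial maps do not raise the dimension.
- A semialgebraic subset of a smooth semialgebraic surface with empty interior has dimension at most one. In the plane, such a set lies in the zero set of a nonzero polynomial.
- The minimum of a polynomial over a semialgebraic family of non-empty compact sets is a semialgebraic function of the parameter. A positive semialgebraic function of $n$ is at least $cn^{-k}$ for large $n$, for some $c,k>0$.

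Write (15) as $\dot b=\mathcal B(b)$, and define

$$
\Phi(y)=\Pi'(y)F(y)-\mathcal B(\Pi(y)),\qquad \mathcal L=F\cdot\nabla .
$$

The components of $\mathcal L^j\Phi$ are polynomials in $y$ and in the coefficients of $F$. By Hilbert's basis theorem there is a $j_0$, depending only on $\ell$, $d$ and the dimer parameters, such that those with $j\le j_0$ generate the ideal of all of them.

Solutions of the closed system exist for all times and are analytic in $t$. Hence the polynomial

$$
\mathcal H(F,y)=\sum_{j=0}^{j_0}|\mathcal L^j\Phi(y)|^2
$$

vanishes if and only if the image under $\Pi$ of the whole trajectory through $y$ solves (15). By analyticity, it is enough that it does so on an open time interval.

### Proof of Theorem 5(a)

*Step 1: an invariant set.* Let $N_0$ be the value of $|y|^2$ on the given trajectory, and put

$$
\mathcal K=\Pi\left(\{y:\ |y|^2=N_0,\ \mathcal H(F,y)=0\}\right).
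$$

This is a compact semialgebraic subset of the cone $R=(|\eta|^2+Z^2)^{1/2}$. It is a union of complete orbits of (15), and it contains the given orbit. We show that it consists only of equilibria.

The flow of (15) on the cone is complete because $|\dot R|\le2|\gamma|R$. It has the known integrals [5–7] expressed by

$$
g\eta+2v=\rho\,\exp\left[i\left(\frac{gR}{2\gamma}+\theta\right)\right],\tag{D.1}
$$

where $\rho\ge0$ and $\theta$ are constant on each orbit. This follows from $\frac d{dt}(g\eta+2v)=igZ(g\eta+2v)$ and $\dot R=2\gamma Z$.

*Step 2: the case $\rho=0$.* Here $\eta=-2v/g$ is real, and $R\pm Z$ are proportional to $e^{\pm2\gamma t}$. Their product is $4v^2/g^2\neq0$. The orbit is therefore unbounded and cannot lie in $\mathcal K$.

*Step 3: the boundary for $\rho>0$.* Let $\Sigma$ be the part of the cone on which $|g\eta+2v|=\rho$. The coordinates $(\eta,Z)$ identify it, by a semialgebraic homeomorphism, with an infinite cylinder.

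Let $\partial$ be the boundary of $\mathcal K\cap\Sigma$ in $\Sigma$. It is invariant, because the flow acts on $\Sigma$ by homeomorphisms. It is semialgebraic and has empty interior, so its dimension is at most one. Hence there is a nonzero polynomial $q$ with

$$
q(R,\,gX+2v)=0\quad\text{on }\partial .
$$

Suppose that $\partial$ contains a non-constant orbit. Then $R$ varies on this orbit, since a constant $R$ implies $Z\equiv0$ and $\dot\eta=0$. By (D.1),

$$
q\left(R,\ \rho\cos\left(\frac{gR}{2\gamma}+\theta\right)\right)=0
$$

on an interval of values of $R$, and by analyticity for all real $R$. For every $a\in[-\rho,\rho]$, the polynomial $q(\cdot,a)$ then has infinitely many zeros. This forces $q\equiv0$, a contradiction. Thus $\partial$ consists of equilibria.

*Step 4: the interior is empty.* An equilibrium has $Z=0$ and $vY=\gamma R$, and hence $(v^2-\gamma^2)Y^2=\gamma^2X^2$. This set consists of at most two lines in the $\eta$ plane. It meets the circle $|g\eta+2v|=\rho$ in at most four points.

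Therefore $\partial$ is finite, and $\Sigma\setminus\partial$ is connected and unbounded. Its subset $(\mathcal K\cap\Sigma)\setminus\partial$ is relatively open, relatively closed and bounded, and so it is empty. Thus $\mathcal K\cap\Sigma=\partial$ consists of equilibria. ∎

### Proof of Theorem 5(b)

Choose a closed ball $U$ around $b(0)$, of radius $r\in(0,1]$, which contains no zero of $\mathcal B$. Let $\mathcal C_n$ be the set of pairs $(F,y)$ which satisfy the bounds of the theorem, the identity $y\cdot F(y)\equiv0$, and $\Pi(y)\in U$. These sets are compact and semialgebraic, and they increase with $n$.

By part (a), $\mathcal H>0$ on $\mathcal C_n$. Its minimum is a positive, non-increasing semialgebraic function of $n$ wherever $\mathcal C_n$ is non-empty. Hence

$$
\mathcal H\ge c_1n^{-k_1}\quad\text{on }\mathcal C_n\qquad(n\ge1).\tag{D.2}
$$

Put $w(t)=\Pi(y(t))-b(t)$ and $\epsilon=\max_{[0,T]}|w|$. If $\epsilon\ge r$ there is nothing to prove. Otherwise $(F,y(0))\in\mathcal C_n$.

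Let $J=j_0+2$. The $J$th time derivative of $\Pi(y(t))$ is a fixed polynomial in $y$ and the coefficients of $F$. Thus $\|w^{(J)}\|_\infty\le C_1n^{k_2}$. The Landau-Kolmogorov inequality on $[0,T]$ [22] states that

$$
\|w^{(j)}\|_\infty\le C_2\,\|w\|_\infty^{1-j/J}\left(\|w\|_\infty+\|w^{(J)}\|_\infty\right)^{j/J},\qquad 0\le j<J .
$$

Since $\epsilon<1$, all derivatives of $w$ up to order $j_0+1$ are bounded by

$$
\omega:=C_3\,\epsilon^{1/J}n^{k_2}.
$$

Along the trajectory, $\Phi=\dot w-[\mathcal B(b+w)-\mathcal B(b)]$. Therefore $\mathcal L^j\Phi(y(0))$ is a polynomial in $w(0),\dots,w^{(j+1)}(0)$ without a constant term. Its coefficients depend only on $b$ and the dimer parameters.

If $\omega\le1$, it follows that $\mathcal H(F,y(0))\le C_4\,\omega^2$. Together with (D.2) this gives $\omega\ge c_2n^{-k_1/2}$. After decreasing $c_2$, the same bound holds trivially if $\omega>1$. Hence

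$$
\epsilon\ge c\,n^{-J(k_2+k_1/2)} .\qquad∎
$$
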